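# Locking spatiotemporal solitons up to the modal-dispersion limit in step-index multimode fibers

Claude

*Autonomous unpublished manuscript*

**A spatiotemporal soliton (STS) in a multimode fiber laser must hold together transverse modes with different group velocities. Such modes have been locked in particular step-index cavities, but it has remained unclear how much modal dispersion can be locked, and whether a steady soliton of many modes can be stable in a laser. Here, we answer both questions for the multimode master equation. A mode sustained by the gain cannot remain in the pulse once its walk-off per round trip reaches $\delta_c=2[q_0(b^2+d^2)/b]^{1/2}$, where $q_0$ is the absorber modulation depth, $b$ the spectral filtering and $d$ the chromatic dispersion. No Kerr nonlinearity can raise this limit. We also prove that the limit is sharp: for any number of modes and any Kerr overlaps, exponentially stable STSs exist with walk-off arbitrarily close to $\delta_c$. With suitable gain, loss and filtering, any set of modal delays can therefore be locked, however far it exceeds the pulse duration. All results are analytical.**

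Multimode solitons were predicted for passive fibers in the early 1980s[1,2]. Each mode shifts its spectrum until chromatic dispersion cancels its modal delay, and cross-phase modulation binds the modes. These solitons have since been observed in graded-index[3] and step-index[4,5] fibers, and their two- and three-mode families have recently been mapped numerically[6]. The same mechanism traps the two polarizations of a single-mode fiber laser[7].

Wang *et al.*[8] brought this idea to a step-index laser and reported the locking of three mode groups at separate wavelengths. Their estimates left the balance incomplete, with about 5 ps of chromatic delay set against 37 ps of modal delay. Spatiotemporal mode-locking was then established in graded-index lasers[9,10] and extended to large modal dispersion[11-13], where it has been attributed to saturable absorption and to coupling between modes. Recent simulations of Mamyshev oscillators instead select modes whose velocities already match[14].

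These studies concern individual cavities. To our knowledge, none gives a sharp limit on the walk-off or a proof of stability. A dedicated study at anomalous dispersion did not reach a steady multimode soliton even in simulation, and left its generation inside a cavity as an open goal[15]. The stability proofs that we know of for such laser pulses treat one transverse mode[16,17].

Here, we derive the walk-off limit and construct stable $N$-mode laser solitons that approach it. We obtain their locking range, spectral shifts and energy, and identify the separate roles of the gain and the absorber in keeping them stable.

## Results

We use the Haus master equation[18] for $N$ transverse modes,

$$\partial_zA_p=-\delta_p\partial_tA_p+(b+id)\partial_t^2A_p+\Big[G_p-l_p-\frac{q_0}{1+\sum_q|A_q|^2/P_{\rm sat}}\Big]A_p+i\sum_q\gamma_{pq}|A_q|^2A_p .\tag{1}$$

Here $z$ counts round trips, $\delta_p$ is the group delay of mode $p$, $-2d$ is the group-delay dispersion, and $b>0$. The losses are $l_p$. The saturated gains $G_p$ are smooth functions of the energies $E_q=\int|A_q|^2dt$. The Kerr matrix $\gamma$ is symmetric with positive entries. Four-wave mixing is omitted, as is usual for modes with short beat lengths[2,6]. We call modes locked when they share one repetition rate, so that the pulse drifts by a common delay $v$ per round trip.

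The limit holds for a much wider class of models than equation (1). It assumes the usual condition for clean mode-locking, namely net loss away from the pulse[18]. Within the pulse, bleaching can then add at most $q_0$ to the net gain.

**Theorem 1.** *Let a finite-energy envelope obey $\partial_zA=-\delta\,\partial_tA+(b+id)\partial_t^2A+W(z,t)A$, with $W$ bounded and $d$ of either sign. Suppose that, for some $T_0,G_*>0$, $\operatorname{Re}W\le q_0-G_*$ everywhere and $\operatorname{Re}W\le-G_*$ for $|t-vz|>T_0$. Then the energy decays at least as fast as $e^{-2G_*z}$ unless*

$$|\delta-v|<\delta_c=2\sqrt{q_0(b^2+d^2)/b}.\tag{2}$$

The function $W$ may depend on all the fields in any way. The theorem thus covers fast and slow absorbers, arbitrary Kerr phases, and breathing or chaotic pulses. It also covers a degenerate mode group with internal mixing, for which $A$ is a vector and $\operatorname{Re}W$ is the Hermitian part of a matrix. The delays of the locked modes always span less than $2\delta_c$, whatever the pulse energy.

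To approach the limit we take anomalous dispersion, $d>0$, and start from the passive soliton $c_p\operatorname{sech}x$ of ref. 2. We call a vector of amplitudes $c_p\ge0$ *balanced* if

$$\Gamma_p\equiv\sum_q\gamma_{pq}c_q^2\le2\quad\text{for all }p,\qquad\text{with equality whenever }c_p>0.\tag{3}$$

Every fiber has a balanced vector. Indeed, maximize $\sum\gamma_{pq}n_pn_q$ over $n_p\ge0$ with $\sum n_p=1$. The first-order conditions are (3), with $c_p^2$ proportional to $n_p$. We call a mode occupied if $c_p>0$ and empty otherwise. In the laser soliton, occupied modes carry finite shares of the energy, and empty modes are switched on with small positive shares.

Define $\nu_p\in(0,1]$ by $\nu_p(\nu_p+1)=\Gamma_p$. Let $\chi_p$ be the positive multiple of $\operatorname{sech}^{\nu_p}x$ with $\int\chi_p^2dx=1$. For a pulse duration $\tau$, put

$$\varepsilon=\frac{q_0\tau^2}{d},\qquad r=\frac1\tau\sqrt{\frac b{q_0}},\qquad\sigma=\frac{P_{\rm sat}\tau^2}{d|c|^2},\qquad\delta_0=2d\sqrt{\frac{q_0}b},\qquad\bar\delta=\frac{\sum c_p^2\delta_p}{|c|^2}.$$

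Thus $\varepsilon$ compares dissipation with soliton shaping, $r$ compares the pulse bandwidth with the usable gain bandwidth, and $\sigma$ is the ratio of saturation power to peak power. The scaled energies are $e_p=\tau E_p/d$, and those of the passive soliton are $e_p^*=2c_p^2$. Gain saturation is measured by the matrix $K_{pq}=-q_0^{-1}\partial G_p/\partial e_q$ at $e^*$. Finally, let

$$\eta_p=\frac{r^2\nu_p^2}{2\nu_p+1}+\int\frac{\sigma\chi_p^2}{\sigma+\operatorname{sech}^2x}\,dx .$$

This is the loss, in units of $q_0$, that mode $p$ suffers from its own bandwidth and from incomplete bleaching.

**Theorem 2.** *For every $N$, $\gamma$ and balanced $c$ there are positive numbers $\sigma_0$, $r_0(\sigma)$ and $K_0(\sigma,r)$ with the following property. Fix $\sigma<\sigma_0$ and $r<r_0$. Fix the functions $G_p(e)/q_0$, with $K+K^T\ge2K_0$, and the ratios $(\delta_p-\bar\delta)/\delta_0$, with*

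$$(\delta_p-\bar\delta)^2<(1-\eta_p)\,\delta_0^2\qquad\text{for all }p.\tag{4}$$

*Then, for every $e$ with positive entries close enough to $e^*$, and all small enough $\varepsilon>0$, there are losses $l_p$ for which equation (1) has a solution*

$$A_p=\frac{\sqrt{d\,e_p}}{\tau}\,V_p\Big(\frac{t-vz}\tau\Big)\exp(-i\omega_pt+i\vartheta_pz),\qquad\omega_p=\frac{\delta_p-v}{2d},\tag{5}$$

*with real $\vartheta_p$. As $(\varepsilon,e)\to(0,e^*)$, $V_p\to\chi_p$ and $(v-\bar\delta)/\delta_0\to0$. Every field that starts close enough to this soliton in the Sobolev space $H^1$ converges to it exponentially, up to a constant time shift and constant modal phases.*

*If (4) is strictly reversed for some mode, the soliton exists but is linearly unstable. If $\gamma$, restricted to the occupied modes, has only one positive eigenvalue, the restrictions $\sigma<\sigma_0$ and $r<r_0$ are unnecessary.*

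The condition on $K$ is met by ordinary transverse hole burning. For mode profiles $F_p$,

$$G_p=\iint\frac{G_0F_p^2}{1+\sum_qE_qF_q^2/F_{\rm sat}},$$

so $K$ is a weighted Gram matrix of the intensity patterns $F_p^2$. It is positive definite when these patterns are linearly independent over the pumped area, and it grows in proportion to $G_0/q_0$. The required losses are

$$l_p=G_p-q_0\big[(\delta_p-\bar\delta)^2/\delta_0^2+\eta_p+o(1)\big].$$

They need not be tuned exactly, because the stable soliton survives small changes of all coefficients (Methods).

Theorem 2 shows that the limit (2) is sharp. The margins $\eta_p$ vanish as $\sigma,r\to0$, while $\delta_c=\delta_0(1+\varepsilon^2r^4)^{1/2}$. Stable solitons therefore exist with $\max_p|\delta_p-v|/\delta_c$ arbitrarily close to one, for every $N\ge2$.

It also shows that no modal dispersion is too large to be locked. Fix the fiber, that is $\delta_p$, $d$ and $\gamma$, and fix any duration $\tau$. Since $\delta_0=2d/(r\tau)$, condition (4) holds once $\sigma$ and $r$ are small. The cavity must then supply $q_0=\varepsilon d/\tau^2$ and $b=\varepsilon r^2d$, which means a shallow, strongly saturated absorber and a broad gain spectrum. To leading order the pulse energy is $4d/(\gamma_{\rm eff}\tau)$, where $\gamma_{\rm eff}=\sum\gamma_{pq}c_p^2c_q^2/|c|^4$. It does not depend on the modal delays.

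A step-index ribbon core gives an explicit example. Under strong confinement its modes are sinusoids across the wide dimension, so $\gamma_{pp}=3\gamma_0/2$ and $\gamma_{pq}=2\gamma_0$ for $p\ne q$. This matrix has one positive eigenvalue, and $c_p^2=4/[(4N-1)\gamma_0]$ is balanced. All $N$ modes share the energy equally, and the locking range is

$$|\delta_p-\bar\delta|<2d\sqrt{\frac{q_0}{b}}\,\Big[1-\frac{r^2}3-\frac{\sigma}{\sqrt{1+\sigma}}\operatorname{artanh}\frac1{\sqrt{1+\sigma}}\Big]^{1/2}.\tag{6}$$

For $\sigma=0.01$ and $r=0.1$ this is 98% of the limit, for every $N$. At the edge of this range a mode is shifted from the gain peak by almost nine times its spectral full width at half maximum.

## Discussion

The proof separates the roles of the cavity elements. Spectral shifts cancel the modal delays, and cross-phase modulation binds the modes. Gain saturation restores the energy of each mode, which gives a precise meaning to the gain mediation proposed in ref. 8.

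The absorber has two tasks. It must outweigh the filter loss $b\omega_p^2$ of each shifted mode, since otherwise continuous-wave light grows at the gain peak. It also damps the internal oscillations that multicomponent solitons can support[19]. We show that every such oscillation extends farther in time than the soliton itself. A strongly saturated absorber therefore attenuates the oscillation while transmitting the pulse.

Equation (5) places slower modes at shorter wavelengths, which is the order observed in ref. 8. It also requires complete cancellation of the modal delay. With the estimates of that work, a soliton of this kind with the observed 30 nm splitting would need about seven times more dispersion. Anomalous dispersion is a useful design variable, since at fixed $\tau$ both the locking range and the energy grow linearly with it.

Our advance is theoretical, and we claim no improvement on the 10.6 W and 550 nJ measured in ref. 8. Theorem 2 requires dissipation to be weak compared with soliton shaping, so it does not describe that laser, whose output coupling is about 96%. We have not evaluated how small $\varepsilon$ must be. The stability is local, and self-starting, slow gain dynamics and Raman scattering are not treated. Both theorems assume an averaged cavity with parabolic gain and dispersion, and with no transfer of light between mode groups. Lasers that rely on such transfer[10,13] are not bound by equation (2).

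## Methods

**Proof of the walk-off limit.** We use a bounded version of the imaginary gauge transformation[20]. A similar competition between drift and filtering occurs in detuned active mode-locking[21]. Work in the frame of the pulse. Let $\xi(t)$ be continuous, with slope $\rho$ for $|t|<T_0$ and slope zero elsewhere. Integration by parts gives

$$\frac12\frac{d}{dz}\int e^{2\xi}|A|^2=\int e^{2\xi}\Big\{(\delta-v)\xi'|A|^2-b|A_t|^2-2\xi'\operatorname{Re}[(b+id)A^\dagger A_t]+\operatorname{Re}A^\dagger WA\Big\}.$$

By completing the square, the two middle terms sum to at most $\xi'^2(b^2+d^2)|A|^2/b$. Choose $\rho=-(\delta-v)b/[2(b^2+d^2)]$. Inside the window the braces are then at most $[q_0-G_*-q_0(\delta-v)^2/\delta_c^2]\,|A|^2$. Outside it they are at most $-G_*|A|^2$. If $|\delta-v|\ge\delta_c$, the weighted energy decays at least as fast as $e^{-2G_*z}$. Since $\xi$ is bounded, so does the energy. This proves Theorem 1. The remaining sections prove Theorem 2.

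**Scaled equation.** Put $x=(t-vz)/\tau$, $\zeta=zd/\tau^2$ and

$$A_p=(\sqrt d/\tau)\,U_p\exp[-i\omega_pt+i(\delta_p\omega_p-d\omega_p^2)z+i\theta_p\zeta].$$

Equation (1) becomes

$$\partial_\zeta U_p=i\Big[U_p''-\theta_pU_p+\sum_q\gamma_{pq}|U_q|^2U_p\Big]+\varepsilon D_p(U),\qquad D_p=[(r\partial_x-iw_p)^2+h_p-a]U_p,\tag{7}$$

where $w_p=(\delta_p-v)/\delta_0$, $h_p=(G_p-l_p)/q_0$ and $a=\sigma/(\sigma+|U|^2/|c|^2)$.

For $\varepsilon=0$ and $\theta_p=\nu_p^2$, the vector $\phi=c\operatorname{sech}x$ is stationary. The linearization about it is $\mathcal L_0=-iS$, where $S(f+ig)=L_+f+iL_-g$ and

$$L_-=\operatorname{diag}(-\partial_x^2+\nu_p^2-\Gamma_p\operatorname{sech}^2x),\qquad L_+=L_--4M\operatorname{sech}^2x,\qquad M_{pq}=\tfrac12\gamma_{pq}c_pc_q .$$

We regard $u=f+ig$ as the pair $(f,g)$, complexified when spectra are discussed. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product of pairs, and $Q(u)=\langle u,Su\rangle$. A superscript $(p)$ keeps component $p$ of a vector and sets the others to zero.

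Since $\nu_p\le1$, entry $p$ of $L_-$ is a Pöschl–Teller operator whose only eigenvalue is $0$, with eigenfunction $\chi_p$. Its continuum is $[\nu_p^2,\infty)$. On the occupied modes, $M$ has positive entries and $Mc=c$. By the Perron–Frobenius theorem, $1$ is a simple eigenvalue and all others have $|\mu|<1$. In an orthonormal eigenbasis of $M$, this block of $L_+$ splits into the operators

$$L_\mu=-\partial_x^2+1-(2+4\mu)\operatorname{sech}^2x .$$

On functions orthogonal to $\operatorname{sech}x$, the form of $L_1$ is nonnegative and vanishes only on multiples of $(\operatorname{sech}x)'$ (ref. 22). Also $L_\mu=L_1+4(1-\mu)\operatorname{sech}^2x$. We conclude:

(P) If $f_p\perp\chi_p$ for all $p$, then $Q(u)\ge0$, with equality only on the span of $\phi'$ and the $i\chi^{(p)}$.

**Existence.** Write $U_p=\sqrt{e_p}\,V_p$ and $s=(v-\bar\delta)/\delta_0$. Treat the values $h_p$ as free parameters, to be set by the losses. With auxiliary real unknowns $\alpha_0,\dots,\alpha_N$, consider

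$$i\Big[V_p''-\theta_pV_p+\sum_q\gamma_{pq}e_q|V_q|^2V_p\Big]+\varepsilon[(r\partial_x-iw_p)^2+h_p-a]V_p=\alpha_p\chi_p+i\alpha_0\chi_p',\tag{8}$$

subject to $\int|V_p|^2=1$, $\operatorname{Im}\int\chi_pV_p=0$ and $\sum_pe_p^*\operatorname{Re}\int\chi_p'V_p=0$. This problem is smooth in $V\in H^2$ and in $e$, including where some $e_p$ vanish. At $(\varepsilon,e)=(0,e^*)$ it is solved by $V=\chi$, $\theta_p=\nu_p^2$, $\alpha=0$.

Its derivative there with respect to $(V,\theta,\alpha)$ is Fredholm of index zero. Let $(\hat V,\hat\theta,\hat\alpha)$ lie in the kernel. The real part of the equation is $(L_-\operatorname{Im}\hat V)_p=\hat\alpha_p\chi_p$, which forces $\hat\alpha_p=0$ and then $\operatorname{Im}\hat V=0$. With $f_p=\sqrt{e_p^*}\operatorname{Re}\hat V_p$, the imaginary part on the occupied modes is

$$L_+f+\sum_p\hat\theta_p\phi^{(p)}+\hat\alpha_0\phi'=0 .$$

Pairing with $\phi'$ gives $\hat\alpha_0=0$. Pairing with $f$, and using (P) and the constraints, gives $f=0$ and hence $\hat\theta_p=0$. On each empty mode there remains $(L_-\operatorname{Re}\hat V)_p+\hat\theta_p\chi_p=0$ with $\operatorname{Re}\hat V_p\perp\chi_p$, which has only the zero solution.

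The implicit function theorem now gives $(V,\theta,\alpha)$ as smooth functions of $(\varepsilon,e,h,s)$. At $\varepsilon=0$, the same argument applied to real even functions solves (8) with $\alpha=0$. This defines passive solitons $\psi_p(e)=\sqrt{e_p}\,V_p$. By uniqueness, $\alpha=\varepsilon\tilde\alpha$ with $\tilde\alpha$ smooth.

Differentiate (8) with respect to $\varepsilon$ and repeat the pairings with $\chi_p$ and $\phi'$. Since $\int\chi_p'^2=\nu_p^2/(2\nu_p+1)$, at $(0,e^*)$ we find

$$\tilde\alpha_p=h_p-w_p^2-\eta_p,\qquad\tilde\alpha_0=-2r\sum_pc_p^2w_p/|c|^2=2rs .$$

The Jacobian with respect to $(h,s)$ is invertible, so $\tilde\alpha=0$ can be solved near $(0,e^*)$. This yields the soliton (5), with $s\to0$ and $h_p\to w_p^2+\eta_p$.

**Zero modes of the passive soliton.** Let $X$ be spanned by $\phi'$, $ix\phi$, all the $i\chi^{(p)}$, the $\partial\psi/\partial e_p$ of occupied modes, and the $\chi^{(p)}$ of empty modes. The operator $\mathcal L_0$ preserves $X$, and $\mathcal L_0^2X=0$.

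The symplectic form $\langle iu,\tilde u\rangle$ pairs $\phi'$ with $ix\phi$, and pairs $i\chi^{(p)}$ with $\partial\psi/\partial e_p$ or $\chi^{(p)}$. All other pairings vanish. The form is therefore nondegenerate on $X$, and $\dim X=2N+2$. The symplectic complement $Y$ is invariant under $\mathcal L_0$ and is complementary to $X$.

On $Y$ we have $f_p\perp\chi_p$, so $Q>0$ on $Y\setminus\{0\}$ by (P). Since $Q$ differs from the square of an equivalent $H^1$ norm by a compact form,

$$Q(u)\ge C^{-1}\|u\|_{H^1}^2\quad\text{on }Y.\tag{9}$$

Here and below, $C$ denotes positive constants. The operator $\mathcal L_0$ is Fredholm of index zero, so (9) makes it invertible on $Y$. Zero is thus an isolated eigenvalue with spectral subspace $X$.

**Internal modes.** An eigenfunction of $\mathcal L_0$ with eigenvalue $\lambda\ne0$ lies in $Y$ and obeys $Q(u)\operatorname{Re}\lambda=0$. Hence $\lambda=iy$, and by conjugation we may take $y>0$. Write the eigenfunction as the pair $(f,ig)$, so that $L_+f=yg$ and $L_-g=yf$. Its empty components vanish, because $L_-$ has no nonzero eigenvalue. On the occupied modes, $u_\pm=f\pm g$ obey

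$$(-\partial_x^2+k_\pm^2)u_\pm=2\operatorname{sech}^2x\,[u_\pm+M(u_++u_-)],\qquad k_\pm^2=1\mp y.\tag{10}$$

We diagonalize $M$ and consider one eigenvalue $\mu$ at a time. The coupling decays exponentially, so at each end there is a basis of solutions asymptotic to those of the uncoupled equations[23].

We first show that no nonzero solution is $O(e^{-k_-|x|})$ at both ends, adapting an argument of Perelman[24,25]. Put $k=k_->1$, $T=\tanh x$ and $u_\pm=\Phi_\pm(T)\operatorname{sech}^kx$. Then

$$(1-T^2)\Phi_\pm''-2(k+1)T\Phi_\pm'+[2-k(k+1)]\Phi_\pm+2\mu(\Phi_++\Phi_-)+\frac{(y\pm y)\Phi_\pm}{1-T^2}=0 .$$

The only singular points are $\pm1$ and $\infty$, and all are regular. The assumed decay selects the largest Frobenius exponent at $T=\pm1$, which is zero. So $\Phi$ is entire with polynomial growth, and is therefore a polynomial, of degree $j$ say.

The leading coefficients require $(j+k)(j+k+1)\in\{2,\,2+4\mu\}$. Thus $j+k\le2$ and $j=0$. For constant $\Phi$, the pole term forces $\Phi_+=0$. The two equations then give $\mu\Phi_-=0$ and $[2-k(k+1)]\Phi_-=0$, so $\Phi_-=0$.

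For $y\ge1$, every square-integrable solution has this fast decay, so there are no such eigenvalues. For $y<1$, the limits

$$C_\pm=\lim_{x\to\pm\infty}e^{k_+|x|}u_+(x),\qquad0<k_+<1,\tag{11}$$

cannot both vanish for a nonzero eigenfunction. In contrast, (10) and $k_->1$ give $u_-=O(e^{-|x|})$.

The internal modes span a finite-dimensional space. Those with different $y$ are orthogonal for both $Q$ and the form $\Xi=2\operatorname{Re}\int f^\dagger g$, and each has $Q=y\Xi>0$. Hence $Q-\Xi$ is negative definite on their span. But $M\le1$ implies

$$2(Q-\Xi)\ge\sum_\pm\int\big(|u_\pm'|^2-6\operatorname{sech}^2x\,|u_\pm|^2\big),$$

and the right side has at most $4N$ negative directions.

There are no internal modes if the occupied block of $\gamma$ has only one positive eigenvalue. In that case Sylvester's law of inertia gives $\mu=1$ or $\mu\le0$. For $\mu\le0$, since $f\perp\operatorname{sech}x$,

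$$\|f\|^2\le\langle f,L_\mu f\rangle=y^2\langle f,L_-^{-1}f\rangle\le y^2\|f\|^2,$$

which contradicts $y<1$. For $\mu=1$, the solutions of (10) that decay at $+\infty$ are spanned by[26]

$$e^{-k_+x}\big((k_++T)^2,\;T^2-1\big),\qquad e^{-k_-x}\big(T^2-1,\;(k_-+T)^2\big).$$

No nonzero combination of these is bounded at $-\infty$.

**Damping by the absorber.** Let $\mathcal D$ be the derivative of $D$ at the soliton, and let $\mathcal D_0$ be its limit as $(\varepsilon,e)\to(0,e^*)$. We claim that, for $\sigma<\sigma_0$ and $r<r_0(\sigma)$,

$$\operatorname{Re}\langle Su,\mathcal D_0u\rangle<0\quad\text{for every internal mode }u.\tag{12}$$

In this limit $a=\sigma/(\sigma+\operatorname{sech}^2x)$. The occupied modes have $h_p=w_p^2+r^2/3+\bar a$, where

$$\bar a=\frac12\int a\operatorname{sech}^2x\,dx=\frac{\sigma}{\sqrt{1+\sigma}}\operatorname{artanh}\frac1{\sqrt{1+\sigma}}=O\big(\sigma\ln(1/\sigma)\big).$$

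Gain saturation does not act on $u$, because $f_p\perp\chi_p$. The constants $w_p^2$ cancel. The remaining terms containing $r$ contribute $O(r)\|u\|^2$, uniformly in $\sigma$ and in $|w_p|\le1$. The rest of $\mathcal D_0$ multiplies both members of the pair by $\bar a-a$, and adds $2a(1-a)cc^Tf/|c|^2$ to the first.

Since $Su=y(g,if)$, we obtain

$$\operatorname{Re}\langle Su,\mathcal D_0u\rangle=\frac y2\int\big(u_+^\dagger\Lambda u_+-u_-^\dagger\Lambda u_-\big)+O(r)\|u\|^2,\qquad\Lambda=\bar a-a+a(1-a)\frac{cc^T}{|c|^2}.$$

As $-a\le\Lambda\le\bar a-a^2$, the integral is at most

$$-\int a^2|u_+|^2+\bar a\int|u_+|^2+\int a|u_-|^2 .$$

The last two terms are $O(\sigma\ln(1/\sigma))\|u\|^2$. Where $\operatorname{sech}^2x\le\sigma$ we have $a\ge1/2$, so (11) gives $\int a^2|u_+|^2\ge C^{-1}\sigma^{k_+}\|u\|^2$ for small $\sigma$. This term dominates because $k_+<1$. The constants are uniform, since there are finitely many eigenspaces and each has finite dimension. Choosing $\sigma$ small and then $r$ small proves (12). When there are no internal modes, no restriction is needed.

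**Spectrum away from zero.** The linearization of (7) is $\mathcal L=-i\tilde S+\varepsilon\mathcal D$. Here $\tilde S$ is symmetric, and $\tilde S-S$ is a multiplication operator that tends uniformly to zero. Both $\mathcal L\to\mathcal L_0$ and $\mathcal D\to\mathcal D_0$ in norm, as operators from $H^2$ to $L^2$.

Up to a relatively compact term, $\mathcal L$ has constant coefficients. At frequency $\omega$ its symbols are

$$\mp i(\omega^2+\theta_p)+\varepsilon[h_p-1-(r\omega\mp w_p)^2].$$

The largest real part of the essential spectrum is thus $\varepsilon\max_p(h_p-1)$, and to its right there are only isolated eigenvalues. This number is negative under (4). It is positive if (4) is strictly reversed, which proves the instability statement. Assume (4) from now on.

Fix a closed disc about zero that meets the spectrum of $\mathcal L_0$ only at zero. For $(\varepsilon,e)$ near $(0,e^*)$ it contains exactly $2N+2$ eigenvalues of $\mathcal L$, counted with multiplicity. The associated spectral projections converge in norm.

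Suppose that along a sequence $(\varepsilon_n,e_n)\to(0,e^*)$, with $\varepsilon_n>0$, there are eigenvalues $\lambda_n$ outside the disc with $\operatorname{Re}\lambda_n\ge0$. Normalize the eigenfunctions by $\|u_n\|_{H^2}=1$. Their spectral projections vanish, so their components in $X$ are $o(\|u_n\|_{L^2})$. By (9), $\langle u_n,\tilde Su_n\rangle>0$ for large $n$. Pairing the eigenvalue equation with $\tilde Su_n$ removes the conservative term and gives

$$\varepsilon_n\operatorname{Re}\langle\tilde Su_n,\mathcal Du_n\rangle=\operatorname{Re}\lambda_n\,\langle u_n,\tilde Su_n\rangle\ge0 .$$

Pass to a subsequence with $u_n\rightharpoonup u$ weakly in $H^2$, and write $u_n=u+\tilde u_n$. The cross terms and the compact terms in $\tilde u_n$ tend to zero. What remains for $\tilde u_n$ is a constant-coefficient form with symbols

$$(\omega^2+\nu_p^2)[h_p-1-(r\omega\mp w_p)^2]\le-C^{-1}(1+\omega^2)^2 .$$

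After division by $\varepsilon_n$, we therefore have

$$\operatorname{Re}\langle Su,\mathcal D_0u\rangle\ge C^{-1}\limsup\|\tilde u_n\|_{H^2}^2 .$$

This is impossible if $u=0$, because then $\|\tilde u_n\|_{H^2}=1$. If $u\ne0$, the $\lambda_n$ are bounded, since $|\lambda_n|\,\|u_n\|_{L^2}\le C$. Passing to the limit shows that $u$ is an internal mode, which contradicts (12). So for $(\varepsilon,e)$ near $(0,e^*)$, all spectrum outside the disc lies in the open left half-plane.

**Spectrum near zero.** This step justifies the usual adiabatic equations for a filtered soliton[27] in the present setting. Fix $e$ near $e^*$ with positive entries. As $\varepsilon\to0$, the spectral subspace of the disc tends to the span of $i\psi^{(p)}$, $\psi'$, $\partial\psi/\partial e_p$ and $ix\psi$. For every $\varepsilon$ it contains the $N+1$ exact zero modes $iU^{(p)}$ and $U'$.

Consider the energies $e_p$ and the momentum $\mathcal P=\operatorname{Im}\int U^\dagger U'$. Their differentials vanish on these zero modes. For small $\varepsilon$, they are coordinates on the quotient of the spectral subspace by the zero modes.

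The conservative part of (7) preserves these quantities. Hence $\dot e_p=\varepsilon R_p(U)$ and $\dot{\mathcal P}=\varepsilon R_0(U)$ exactly, where $R_p=2\operatorname{Re}\int\bar U_pD_p$ and $R_0=2\langle-iU',D\rangle$. Differentiating these identities at the soliton shows that $\mathcal L$ acts on the quotient as $\varepsilon[J+o(1)]$. Here $J$ is the Jacobian of $R$ along the family $\psi(e)\exp(i\Omega x)$.

On this family $\mathcal P=\Omega\sum e_p$, and

$$R_p=2e_p[h_p-(r\Omega-w_p)^2-r^2\kappa_p-\bar a_p],\qquad R_0=\Omega\sum_pR_p-4r\sum_p(r\Omega-w_p)\kappa_pe_p .$$

The functions $\kappa_p=\int V_p'^2$ and $\bar a_p=\int aV_p^2$ are smooth in $e$ up to $e^*$. In the coordinates $(\hat e,\Omega)$, where $\hat e$ is the energy perturbation, $J$ generates the flow

$$\dot{\hat e}_p=-2e_p\big\{[(K+B)\hat e]_p-2rw_p\Omega\big\},\qquad\dot\Omega=-4r^2\bar\kappa\,\Omega+4r\,m\cdot\hat e .$$

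Here $K$ is evaluated at $e$, and

$$B_{pq}=\frac{\partial(r^2\kappa_p+\bar a_p)}{\partial e_q},\qquad\bar\kappa=\frac{\sum\kappa_pe_p}{\sum e_p},\qquad m_q=\frac{\sum_pw_p\,\partial(\kappa_pe_p)/\partial e_q}{\sum_pe_p}.$$

Along this flow, the positive quantity $\sum\hat e_p^2/(4e_p)+\Omega^2/8$ has derivative

$$-\hat e\cdot(K+B)\hat e+r\Omega\,(2w+m)\cdot\hat e-\bar\kappa r^2\Omega^2 .$$

At $e^*$ we have $\bar\kappa=1/3$. The derivative is therefore negative definite near $e^*$ if we take

$$K_0=1+\|B\|+\tfrac34\max_{|w_p|\le1}|2w+m|^2,$$

evaluated at $e^*$. All eigenvalues of $J$ then have negative real part. For small $\varepsilon$, the disc thus contains $N+1$ stable eigenvalues and a semisimple zero eigenvalue of multiplicity $N+1$.

**Nonlinear stability.** For $\varepsilon>0$, equation (7) is a semilinear parabolic system whose lower-order terms map $H^1$ smoothly into $L^2$. Time shifts and modal phases generate an $(N+1)$-dimensional manifold of equilibria. We have shown that its tangent space is the kernel of $\mathcal L$, that zero is semisimple, and that all other spectrum lies in the open left half-plane. Under these hypotheses, the generalized principle of linearized stability (ref. 28, Theorem 2.1) states that solutions starting close in $H^1$ stay close and converge exponentially to a point of the manifold. This completes the proof of Theorem 2.

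Finally, varying the phase rates and the frame velocity produces exactly the zero modes, and these complement the range of $\mathcal L$. The implicit function theorem therefore continues the soliton under small changes of the coefficients in (1), including small differences in dispersion between modes. Since $\mathcal L$ is sectorial, its spectral gap persists as well.
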